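# Sampling discretization of integral norms by comparing quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Prymak, Shadrin, Temlyakov and Tikhonov proved the following. If the $L_q$ unit ball of an $N$-dimensional space has uniform entropy numbers $\varepsilon_k\le B(N/k)^{1/q}$, then $C(q)NB^q\log^2(2BN)$ points discretize its $L_q$ norm. We give a short, self-contained proof for all $1\le q<\infty$. It compares empirical quantiles with true quantiles and then applies Minkowski's inequality. It also replaces $\log^2(2BN)$ by $\log(2N)$.

## 1. Introduction

Let $(\Omega,\mu)$ be a probability space and let $1\le q<\infty$. Let $X_N$ be an $N$-dimensional real or complex subspace of $L_q(\mu)$ consisting of bounded, everywhere defined functions. Write $\|f\|_\infty=\sup_\Omega|f|$ and
$$F=\{f\in X_N:\ \|f\|_q\le1\}.$$

An *$r$-net* is a set $G\subset X_N$ such that every $f\in F$ satisfies $\|f-g\|_\infty\le r$ for some $g\in G$. For $k\ge1$, the entropy number $\varepsilon_k$ is the least $r$ for which there is an $r$-net with at most $2^k$ elements. The minimum exists by compactness. In [1] nets must lie in $F$. That can only increase $\varepsilon_k$, so the hypothesis of [1] implies ours. As in [1], sampling points may repeat.

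**Theorem.** *Let $B\ge1$ and suppose that*
$$\varepsilon_k\le B(N/k)^{1/q},\qquad 1\le k\le N. \tag{1}$$
*Then there are $m\le C(q)\,NB^q\log_2(2N)$ points $\xi^1,\dots,\xi^m\in\Omega$ such that*
$$\frac12\|f\|_q^q\le\frac1m\sum_{j=1}^m|f(\xi^j)|^q\le\frac32\|f\|_q^q\qquad\text{for all }f\in X_N. \tag{2}$$
*One may take $C(q)=1680\,(24q)^q$.*

Since $\log_2(2N)\le(\log_2(2BN))^2$, this contains the main theorem of [1] (Theorem 1.3 there).

### Previous results

For $q=1$, Temlyakov [2, Theorem 4.11] used chaining to obtain $m\le CNB(\log_2(2N\log_2(8B)))^2$.

For all $1\le q<\infty$, Dai, Prymak, Shadrin, Temlyakov and Tikhonov [1] obtained $m\le C(q)NB^q(\log_2(2BN))^2$. They use a "sandwiching" construction, which they trace to Belinsky. This is the simplest earlier proof for all $q$ that I know. Dai and Temlyakov [3, 4] extended the result to more general function classes and to random points, again with a squared logarithm. See also the survey [5, §4.1].

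Other results assume a Nikol'skii inequality. Condition (1) implies $\|f\|_\infty^q\le H\|f\|_q^q$ with $H=\max(16,2^qB^qN)$.

- For $q=2$, Rudelson's theorem (see [1, Theorem 1.2]) then gives $CH\log(2N)$ points.
- For $q>2$, Dai, Kosov and Murasko [7, Theorem 1.1], improving on Kosov [6], obtain $C(q)H\log H(\log\log H)^{q-1}$ points by generic chaining. See also their sequel [8].
- Under the different hypothesis $\|f\|_\infty\le C\sqrt N\|f\|_2$, recent preprints obtain $O(N)$ points for $q\le2$ [9] and $O(N^{q/2})$ points for $q>2$ [10].

### What is new

The main contribution is the proof. I have not found the single-logarithm bound under (1) in the literature for $1\le q<2$. I claim no record for $q\ge2$.

The idea is to pair the $k$-th quantile with the $k$-th entropy number. Take $80n$ random points. For one function, the sample locates the quantile of level $k/n$ except with probability of order $e^{-2k}$. This pays for a union bound over a net of size $2^k$. Quantiles are 1-Lipschitz in the uniform norm, so the same quantile is located for every $f\in F$, up to an error $2\varepsilon_k$. Taking the $\ell_q$ norm over $k$ compares the two $L_q$ norms.

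The ingredients are classical: decreasing rearrangements, Chernoff's bound and the volume bound for nets. Nets at all scales and a union bound are also used in [1, 2], and Lemma 3 below plays the role of the preliminary entropy estimates in [1]. Multiplicative Chernoff bounds at many scales were used by Haviv and Regev [11] for restricted isometries. Uniform comparison of empirical and true distributions is a theme of Mendelson [12] and of Bartl and Mendelson [13]. No result from these papers is used below.

## 2. The quantiles of one function

For a probability measure $\rho$ on $\Omega$ and a bounded measurable $f$, the decreasing rearrangement, or upper quantile function, is
$$f^*_\rho(s)=\min\{t\ge0:\ \rho(|f|>t)\le s\},\qquad s\ge0.$$
It is nonincreasing and has two standard properties:
$$\int_0^\infty f_\rho^*(s)^q\,ds=\|f\|_{L_q(\rho)}^q, \tag{3}$$
$$|f^*_\rho(s)-g^*_\rho(s)|\le\|f-g\|_\infty. \tag{4}$$
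Indeed, $f^*_\rho(s)>t$ if and only if $s<\rho(|f|>t)$. So $f_\rho^*$ and $|f|$ have the same distribution function, which gives (3). Also, $|f|\le|g|+r$ implies $f_\rho^*\le g_\rho^*+r$, which gives (4).

Let $\xi^1,\dots,\xi^m$ be independent points with law $\mu$, and put
$$\nu=\frac1m\sum_{j=1}^m\delta_{\xi^j},\qquad \lambda=\frac54 .$$

**Lemma 1.** *Fix a bounded measurable $g$ and $s>0$. Each of the events*
$$g^*_\nu(\lambda s)>g^*_\mu(s)\qquad\text{and}\qquad g^*_\mu(\lambda s)>g^*_\nu(s)$$
*has probability at most $e^{-ms/40}$.*

*Proof.* For a fixed measurable set $A$ and $z>0$, independence gives
$$\mathbb E\,z^{m\nu(A)}=\bigl(1+(z-1)\mu(A)\bigr)^m\le e^{(z-1)m\mu(A)}.$$

For the first event, take $A=\{|g|>g^*_\mu(s)\}$. Then $\mu(A)\le s$, while the event forces $\nu(A)>\lambda s$. By Markov's inequality with $z=\lambda$, its probability is at most $e^{-ms(\lambda\ln\lambda-\lambda+1)}$.

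For the second event, let $t=g^*_\mu(\lambda s)$. We may assume $t>0$, since otherwise the event is empty. Take $A=\{|g|\ge t\}$. Since $\mu(|g|>t')>\lambda s$ for all $0\le t'<t$, we have $\mu(A)\ge\lambda s$. The event forces $A\subset\{|g|>g^*_\nu(s)\}$, and hence $\nu(A)\le s$. By Markov's inequality with $z=1/\lambda$, its probability is at most $e^{-ms(\lambda-1-\ln\lambda)}$.

Both $\lambda\ln\lambda-\lambda+1=0.0289\ldots$ and $\lambda-1-\ln\lambda=0.0268\ldots$ exceed $1/40$. ∎

## 3. All functions at once

For $k\ge1$, fix an $\varepsilon_k$-net $G_k$ with $|G_k|\le2^k$. Put
$$G_0=\{0\},\qquad \varepsilon_0=\sup_{f\in F}\|f\|_\infty,\qquad S=\sum_{k\ge0}\varepsilon_k^q .$$

**Proposition 2.** *For every integer $n\ge1$ there are $m=80n$ points whose empirical measure $\nu$ has the following property. For all $f\in F$, and for both $(\rho,\sigma)=(\nu,\mu)$ and $(\rho,\sigma)=(\mu,\nu)$,*
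$$\lambda^{-1/q}\|f\|_{L_q(\rho)}\le\|f\|_{L_q(\sigma)}+2(S/n)^{1/q}. \tag{5}$$

*Proof.* Apply Lemma 1 with $s=k/n$ to every $g\in G_k$, for every $k\ge1$. The bad events have total probability at most
$$\sum_{k\ge1}2\cdot2^ke^{-2k}=\frac4{e^2-2}<1 .$$
Fix a sample for which none of them occurs.

Let $f\in F$ and $k\ge1$, and choose $g\in G_k$ with $\|f-g\|_\infty\le\varepsilon_k$. By (4) and the choice of the sample,
$$f^*_\rho(\lambda k/n)\le g^*_\rho(\lambda k/n)+\varepsilon_k\le g^*_\sigma(k/n)+\varepsilon_k\le f^*_\sigma(k/n)+2\varepsilon_k .$$
For $k=0$ we have $f^*_\rho(0)\le\varepsilon_0$. Therefore
$$
\begin{aligned}
\lambda^{-1/q}\|f\|_{L_q(\rho)}
&\le\Bigl(\frac1n\sum_{k\ge0}f^*_\rho(\lambda k/n)^q\Bigr)^{1/q}\\
&\le\Bigl(\frac1n\sum_{k\ge1}f^*_\sigma(k/n)^q\Bigr)^{1/q}+2(S/n)^{1/q}\\
&\le\|f\|_{L_q(\sigma)}+2(S/n)^{1/q}.
\end{aligned}
$$
The middle step is Minkowski's inequality. The first and last steps compare the integral (3) of a nonincreasing function with its left and right Riemann sums, of mesh $\lambda/n$ and $1/n$ respectively. ∎

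## 4. Proof of the theorem

It remains to estimate $S$, which is essentially a harmonic sum.

**Lemma 3.** *Under (1), $S\le20\cdot2^qNB^q\log_2(2N)$.*

*Proof.* If $f\in F$, two of the three functions $f,0,-f$ lie within $\varepsilon_1$ of the same element of $G_1$. Hence $\varepsilon_0\le2\varepsilon_1$, and (1) gives
$$\sum_{k=0}^{N-1}\varepsilon_k^q\le NB^q(2^q+1+\ln N)\le2^{q+1}NB^q\log_2(2N).$$

For the remaining terms, let $M$ be a maximal subset of $F$ whose points have pairwise $L_q$ distances greater than $1/2$. The sets $h+\frac14F$, $h\in M$, are disjoint and lie in $\frac54F$. The real dimension of $X_N$ is at most $2N$, so comparing volumes gives $|M|\le5^{2N}<2^{5N}$.

By maximality, $F\subset M+\frac12F$. So $M+\frac12G_k$ is an $(\varepsilon_k/2)$-net, and $\varepsilon_{k+5N}\le\varepsilon_k/2$ for all $k\ge0$. Summing over blocks of length $5N$, and then using that $(\varepsilon_k)$ is nonincreasing, we get
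$$S\le2\sum_{k=0}^{5N-1}\varepsilon_k^q\le10\sum_{k=0}^{N-1}\varepsilon_k^q .\qquad ∎$$

*Proof of the Theorem.* Apply Proposition 2 with
$$n=\bigl\lceil20\,(24q)^qNB^q\log_2(2N)\bigr\rceil .$$
Then $m=80n\le1680\,(24q)^qNB^q\log_2(2N)$, and Lemma 3 gives $2(S/n)^{1/q}\le\frac1{6q}$.

Let $f\in X_N$ with $\|f\|_q=1$. The two cases of (5) give
$$\|f\|_{L_q(\nu)}^q\le\lambda\Bigl(1+\frac1{6q}\Bigr)^q\le\frac54e^{1/6}<\frac32$$
and
$$\|f\|_{L_q(\nu)}^q\ge\Bigl(\lambda^{-1/q}-\frac1{6q}\Bigr)^q\ge\frac45-\frac16>\frac12 .$$
The second line uses that $x\mapsto x^q$ is $q$-Lipschitz on $[0,1]$. Now (2) follows by homogeneity. ∎

## 5. Remarks

**Comparison with the proof in [1].** That proof has five stages:

1. It converts entropy numbers into covering numbers.
2. It chooses a geometric grid of function values, cut off at both ends.
3. It combines approximants from different nets into disjoint level sets and a step function that sandwiches $|f|$.
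4. It proves a lemma transferring discretization from the step function back to $f$.
5. It counts the level sets by products of nets, and divides the permitted error among the levels using an inequality of Bourgain, Lindenstrauss and Milman.

Here the entropy numbers are used as given, and no approximating step function is built. Each quantile uses a single net, so different nets never interact. The only probabilistic input is the binomial tail bound proved in Lemma 1. The upper and lower estimates are the same inequality (5), with the two measures exchanged.

**The more general statement in [1].** The last remark of [1, §2] assumes $\varepsilon_k\le B(N/k)^{\alpha/q}$ for $1\le k\le N$ and obtains $C(\alpha,q)N^\alpha B^q(\log_2(2BN))^2$ points. For $\alpha>1$, the harmonic sum in Lemma 3 becomes a convergent series, and $S\le10(2^q+\zeta(\alpha))N^\alpha B^q$. The same proof therefore gives $m\le C(\alpha,q)N^\alpha B^q$, with no logarithm.
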